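\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\tto}{\rightsquigarrow}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{An insertion algorithm for orthogonal colourings of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berge conjectured that every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring. The first open case is $k=3$. We give an insertion algorithm that finds such a colouring for every $3$-optimal partition with the largest possible number of paths of order at least three. In particular, every digraph has a $3$-optimal partition with an orthogonal partial $3$-colouring. For any $k$ and any $k$-optimal partition, the algorithm meets Berge's requirement on all paths of order less than $k$ and puts at least $\lfloor\log_2 k\rfloor+1$ colours on each of the others.
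\end{abstract}

\maketitle

\section{Introduction}
A \emph{path partition} $\PP$ of a digraph $D$ is a partition of its vertices into directed paths. It is \emph{$k$-optimal} if it minimizes the \emph{$k$-norm} $\sum_{P\in\PP}\min(|P|,k)$, where $|P|$ is the order (number of vertices) of $P$. A \emph{partial $k$-colouring} gives some of the vertices colours from $\{1,\dots,k\}$ so that no arc joins two vertices of the same colour. It is \emph{orthogonal} to $\PP$ if each $P\in\PP$ carries $\min(|P|,k)$ different colours. Berge \cite{Be} conjectured in 1982 that every $k$-optimal partition has an orthogonal partial $k$-colouring. For posets this is the theorem of Greene and Kleitman \cite{GK}.

The conjecture is known for $k=1$ \cite{GM,L1}, for $k=2$ \cite{BH1}, and when no path of $D$ has order greater than $k+3$ \cite{BH2,He}. It also holds for acyclic digraphs (see \cite{AHH}) and for partitions whose paths all have order at least $k$ \cite{AH}. Lei, Shi and Yang \cite{LSY} recently proved Linial's weaker conjecture \cite{L2} that some partial $k$-colouring colours at least as many vertices as the minimum $k$-norm. Since a colour can occur many times on one path, this count does not give orthogonality. To our knowledge, for $k=3$ it was not known whether every digraph has even one optimal partition with an orthogonal colouring.

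We show that it does. Call a path \emph{long} if its order is at least $k$, and \emph{short} otherwise. Call a $k$-optimal partition \emph{full} if no $k$-optimal partition has more long paths.

\begin{theorem}\label{t main}
Let $\PP$ be a $k$-optimal path partition of a digraph. There is a partial $k$-colouring in which every short path $P\in\PP$ carries $|P|$ colours and every long path of $\PP$ carries at least $\lfloor\log_2k\rfloor+1$ colours. If $\PP$ is full, then $\lfloor\log_2k\rfloor$ can be replaced by $\lceil\log_2k\rceil$.
\end{theorem}

For $k\le2$ this is Berge's conjecture. For $k=3$ it gives the following.

\begin{corollary}\label{c three}
Every full $3$-optimal path partition has an orthogonal partial $3$-colouring. Hence every digraph has a $3$-optimal path partition with an orthogonal partial $3$-colouring.
\end{corollary}

This falls short of Berge's conjecture itself, which we leave open for $3$-optimal partitions that are not full and for $k\ge4$. We also obtain new cases of the dual conjecture of Aharoni, Hartman and Hoffman (Corollary \ref{c ahh}).

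We work with potentials in a version of Frank's flow network \cite{Fr}; flows were applied to Berge's conjecture in \cite{BH2}. The algorithm inserts monochromatic arcs one at a time. An insertion typically bumps a colour backwards along a path, as in the proof of the Gallai--Milgram theorem \cite{GM}. The main point is that inserted arcs can be discarded before they close a directed cycle, without undoing the progress made on smaller colours.

We set up the network in \textsection\ref{s heights}, and give the algorithm and its consequences in \textsection\ref{s insertion}.

\section{Exchanges and heights}\label{s heights}

\subsection{}\label{ss setting}
Digraphs are finite and have no loops; opposite arcs are allowed. Paths, walks and cycles are directed, and a path or walk may have no arcs. Let $\lambda_j$ be the largest number of vertices of $D$ covered by at most $j$ disjoint paths, so that $\lambda_0=0$.

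Until \textsection\ref{ss consequences}, fix positive integers $k$ and $m$ with $m\in\{k-1,k\}$, and a family $\QQ$ of $r\ge0$ disjoint paths covering $\ell$ vertices, such that
\begin{equation}\label{e hyp}
\lambda_{r-1}\le\ell-k\ \ (\text{if }r\ge1),\qquad \lambda_r=\ell,\qquad \lambda_{r+1}\le\ell+m.
\end{equation}
Let $\Gamma$ consist of the powers of two $1,2,4,\dots$ that are at most $m$, together with $k$ if $m=k-1$. These are the colours that we will put on every path of $\QQ$.

A vertex is \emph{free} if it is not covered by $\QQ$. As in the proof of the Gallai--Roy theorem \cite{Ga,Ro}, fix a maximal acyclic set $B$ of arcs between free vertices. Write $u\tto v$ if there is a path from $u$ to $v$ using only arcs of $\QQ$ and $B$; in particular $v\tto v$.

An arc is \emph{crossing} if its ends are neither both free nor on the same path of $\QQ$. For crossing arcs $f$ and $g$, write $f\prec g$ if $\mathrm{head}(f)\tto\mathrm{tail}(g)$. Note that $f\prec f$ never holds. A set $F$ of crossing arcs is \emph{admissible} if $F$, $B$ and the arcs of $\QQ$ together contain no cycle. Equivalently, the relation $\prec$ has no cycle within $F$.

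\subsection{}
For a set $F$ of crossing arcs we define a weighted digraph $N_F$. To distinguish it from $D$, we speak of its \emph{nodes} and \emph{edges}.

Each vertex $v$ gives two nodes $v^-$ and $v^+$, and we identify $u^+$ with $v^-$ whenever $uv$ is an arc of $\QQ$. A node obtained by such an identification is \emph{inner}. The node $v^-$ is \emph{initial} if $v$ begins a path of $\QQ$, and $v^+$ is \emph{terminal} if $v$ ends one. The edges are
\begin{itemize}
\item an \emph{up edge} $v^+\to v^-$ of weight $1$, for every vertex $v$;
\item a \emph{down edge} $v^-\to v^+$ of weight $-1$, for every free vertex $v$;
\item a \emph{link} $u^+\to v^-$ of weight $0$, for every arc $uv\in B\cup F$.
\end{itemize}
No edge enters a terminal node or leaves an initial node. If $v$ is free, its down edge is the only edge leaving $v^-$ and the only edge entering $v^+$. The weight of a walk $W$ is denoted $w(W)$.

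\begin{lemma}\label{l exchange}
Let $F$ be admissible and let $W$ be a walk in $N_F$ from $x$ to $y$. Then $w(W)\ge-m$. If $x=y$, or $x$ is terminal, or $y$ is initial, then $w(W)\ge0$. If $x$ is terminal and $y$ is initial, then $w(W)\ge k$.
\end{lemma}

\begin{proof}
Suppose first that $W$ is a cycle or a path, has at least one edge, and uses no up edge of a free vertex. If $W$ is a path, suppose also that $x\ne v^+$ and $y\ne v^-$ for all free $v$. Then $W$ meets a node of a free vertex only if it uses the down edge of that vertex.

We modify $\QQ$ along $W$. Remove the vertices whose up edges lie in $W$, and add those whose down edges lie in $W$. Remove the arcs of $\QQ$ whose inner nodes lie on $W$, and add the arcs whose links lie in $W$.

If an arc $uv$ of $\QQ$ is kept, then $W$ avoids $u^+=v^-$. So $u$ and $v$ are kept, and no added arc leaves $u$ or enters $v$. If $uv$ is added, then its link is the only edge of $W$ leaving $u^+$ and the only one entering $v^-$. So $u$ and $v$ are present, and no other arc leaves $u$ or enters $v$. The result is therefore a digraph with in- and out-degrees at most one. As $F$ is admissible, it is a family of disjoint paths.

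Let $W$ have $p$ up edges, $q$ down edges and $t$ links. Let it contain $I$ inner nodes and $E$ initial or terminal nodes. Put $\epsilon=1$ if $W$ is a path and $\epsilon=0$ if it is a cycle. Counting the nodes of $W$ gives $I+E+2q=p+q+t+\epsilon$. The new family has $\ell-p+q=\ell-w(W)$ vertices and $\ell-r-I+t$ arcs, so it has $r+\epsilon-E$ paths. Thus
\begin{equation}\label{e exchange}
w(W)\ge\ell-\lambda_{r+\epsilon-E}.
\end{equation}
For a cycle, $E=0$. For a path, $E$ counts how many of the statements ``$x$ is terminal'' and ``$y$ is initial'' are true. So \eqref{e hyp} and \eqref{e exchange} give the lemma for such $W$.

The only cycle through the up edge of a free vertex has two edges and weight $0$. Hence all cycles have nonnegative weight.

Now let $W$ be any walk. If it begins at $v^+$ or ends at $v^-$ with $v$ free, extend it there by the down edge of $v$. Then delete closed subwalks until a path remains. These operations do not increase the weight. The resulting path either is of the kind already treated or has no edges. In the second case its weight is $0$, which suffices because no node is both initial and terminal.
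\end{proof}

\subsection{}
A \emph{height function} is a map $h$ from the nodes to $\{0,1,\dots,k\}$ that is $k$ on initial nodes, is $0$ on terminal nodes, and satisfies $h(y)\le h(x)+w(xy)$ for every edge $xy$ of $N_\emptyset$. Thus $h(v^-)\le h(v^+)+1$ for all $v$, with equality if $v$ is free.

The \emph{excess} of an edge $xy$ of $N_F$ is $h(y)-h(x)-w(xy)$. An edge is \emph{tight} if its excess is zero and \emph{good} if its excess is nonnegative. A walk is tight, or good, if all its edges are. The total excess of a walk $W$ from $x$ to $y$ is
\[ \ex(W)=h(y)-h(x)-w(W). \]

A node is a \emph{top} if it is terminal or has height $k$, and a \emph{bottom} if it is initial or has height $0$. It is a \emph{source} if it is terminal or has height at least $m$. Every top is a source. In these terms Lemma \ref{l exchange} gives

\begin{corollary}\label{c excess}
Let $h$ be a height function, $F$ an admissible set, and $W$ a walk in $N_F$ from $x$ to $y$.
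\begin{enumerate}
\item[(i)] If $x=y$, then $\ex(W)\le0$.
\item[(ii)] If $y$ is a bottom, then $\ex(W)\le k-h(x)$. If in addition $x$ is a top, then $\ex(W)\le0$.
\item[(iii)] If $x$ is a source, then $\ex(W)\le h(y)$.
\end{enumerate}
\end{corollary}

\section{Arc insertion}\label{s insertion}

\subsection{}
The algorithm acts on triples $(h,F,G)$, where $h$ is a height function and $F$, $G$ are disjoint sets of crossing arcs. The arcs of $F$ are kept permanently, while those of $G$ may later be discarded. The \emph{level} of an arc is $\lev(uv)=h(v^-)$.

A node is \emph{rigid} if it lies on a tight walk in $N_F$ from a top to a bottom. It is \emph{supported} if some good walk in $N_{F\cup G}$ leads to it from a source. Initial and terminal nodes are rigid, and rigid nodes are supported. If we keep the heights of all rigid nodes and remove nothing from $F$, then rigid nodes stay rigid. Every operation below is of this kind.

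The triple is a \emph{prestate} if the following hold.
\begin{enumerate}
\item[(a)] The set $F\cup G$ is admissible. If $f\prec g$ in $F\cup G$, then $\lev(f)\ge\lev(g)$, and the inequality is strict if $f\in F$ and $g\in G$.
\item[(b)] The links of arcs in $F$ are tight and their ends are rigid. Every node of height greater than $m$ is rigid.
\item[(c)] For each $uv\in G$ there is a power of two $c\le m$ such that
\[ \lfloor c/2\rfloor\le h(u^+)\le h(v^-)=c-1. \]
\end{enumerate}
A \emph{state} is a prestate in which every node is supported.

By (b) and (c), the links of arcs in $F\cup G$ are good, and
\begin{equation}\label{e straddle}
h(u^+)\ge c\iff\lev(uv)\ge c\qquad\text{for all }uv\in F\cup G,\ c\in\Gamma.
\end{equation}

\begin{lemma}\label{l normalize}
Any prestate can be turned into a state by discarding arcs of $G$ and increasing the heights of unsupported nodes.
\end{lemma}

\begin{proof}
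Let $U$ be the set of unsupported nodes. Its nodes are not rigid and have height less than $m$, and no good edge enters $U$ from outside. Discard the arcs of $G$ whose links start in $U$, and add $1$ to the heights on $U$. The result is a height function. The links of the remaining arcs of $F\cup G$ avoid $U$, so (a)--(c) still hold. Supported nodes stay supported. Repeat until $U$ is empty, which must happen because heights are bounded.
\end{proof}

We call this process \emph{normalization}.

\begin{lemma}\label{l start}
A state exists.
\end{lemma}

\begin{proof}
Put $b(y)=k$ if $y$ is initial and $b(y)=0$ otherwise. Let $h(x)$ be the maximum of $b(y)-w(W)$ over all nodes $y$ and all walks $W$ from $x$ to $y$ in $N_\emptyset$. Then $h\ge b$. By Lemma \ref{l exchange}, $h\le k$ and $h$ vanishes on terminal nodes. Prepending an edge $xx'$ to a walk shows that $h(x)\ge h(x')-w(xx')$, so $h$ is a height function.

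A walk attaining the maximum has excess $h(y)-b(y)\ge0$, while each of its edges has excess at most $0$. It is therefore tight and ends at a bottom. Hence every node of height $k$ is rigid, and $(h,\emptyset,\emptyset)$ is a prestate. Now normalize.
\end{proof}

The next lemma says where to place the colours. In a given state, say that a vertex $v$ \emph{fits} the colour $c$ if $h(v^-)=c$, $h(v^+)=c-1$, and for all $f\in F\cup G$,
\begin{equation}\label{e fit}
\mathrm{head}(f)\tto v\ \Rightarrow\ \lev(f)\ge c,\qquad
v\tto\mathrm{tail}(f)\ \Rightarrow\ \lev(f)<c.
\end{equation}

\begin{lemma}\label{l fit}
Let $c\in\Gamma$. Every free vertex $v$ with $h(v^-)=c$ fits $c$, and every path of $\QQ$ has a vertex that fits $c$.
\end{lemma}

\begin{proof}
Heights do not increase along down edges or along links of arcs in $B$. Together with \eqref{e straddle}, this proves the first statement.

Let $v_1\cdots v_p$ be a path of $\QQ$, with nodes $x_0,\dots,x_p$, where $v_t^-=x_{t-1}$ and $v_t^+=x_t$. Let $i$ be the largest index such that $i=0$ or $v_i$ is the tail of an arc of $F\cup G$ of level at least $c$. Let $j$ be the smallest index such that $j=p$ or $v_{j+1}$ is the head of an arc of $F\cup G$ of level less than $c$. Using \eqref{e straddle}, we have $h(x_i)\ge c>h(x_j)$, so $i\ne j$. If $j<i$, the two arcs just mentioned contradict (a). Hence $i<j$.

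From $x_{t-1}$ to $x_t$ the height falls by at most one. So there is a $t$ with $i<t\le j$ such that $h(x_{t-1})=c$ and $h(x_t)=c-1$. By the choice of $i$ and $j$, the vertex $v_t$ satisfies \eqref{e fit}.
\end{proof}

\subsection{}
We can now describe the algorithm.

\begin{algorithm}\label{a insertion}
Begin with any state $(h,F,G)$ and repeat the following step.

Give each free vertex $v$ the colour $h(v^-)$. On each path of $\QQ$, and for each $c\in\Gamma$, give the colour $c$ to one vertex that fits $c$. If no arc joins two vertices of the same colour, output this colouring.

Otherwise choose an arc $e=uv$ whose ends have the same colour. Let $X$ be the set of nodes reachable from $v^-$ by a tight walk in $N_\emptyset$. Let $Y$ be the set of nodes from which $u^+$ is reachable by a good walk in $N_{F\cup G}$. \emph{Insert} $e$ in one of two ways.

\emph{Raising.} Suppose that $X$ contains a rigid node or a bottom. Let $G_Y$ be the set of arcs of $G$ whose links end in $Y$. Add $1$ to the heights on $Y$, replace $F$ by $F\cup G_Y\cup\{e\}$ and $G$ by $\emptyset$, and normalize.

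\emph{Lowering.} Otherwise, subtract $1$ from the heights on $X$, discard the arcs of $G$ whose links end in $X$, and add $e$ to $G$. Call an arc of $G$ \emph{exhausted} if it now violates (c). Discard the exhausted arcs and normalize.
\end{algorithm}

\begin{example}
Let $k=3$ and $m=2$, so that $\Gamma=\{1,2,3\}$. Let $D$ consist of the path $v_1v_2v_3v_4$, which forms $\QQ$, and a free vertex $s$ with arcs $sv_2$ and $sv_3$. The algorithm inserts $sv_3$ by lowering and then $sv_2$ by raising:
\[
\begin{array}{c|c|c|c|c}
\text{heights along }\QQ & h(s^-) & F & G & \text{colours }3,\,2,\,1\\ \hline
3\ 2\ 2\ 1\ 0 & 2 & \emptyset & \emptyset & \{v_1\},\ \{s,v_3\},\ \{v_4\}\\
3\ 2\ 1\ 1\ 0 & 2 & \emptyset & \{sv_3\} & \{v_1\},\ \{s,v_2\},\ \{v_4\}\\
3\ 2\ 2\ 1\ 0 & 3 & \{sv_2\} & \emptyset & \{s,v_1\},\ \{v_3\},\ \{v_4\}
\end{array}
\]
\end{example}

\begin{theorem}\label{t algorithm}
Assume \eqref{e hyp}. Then
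\begin{enumerate}
\item[(i)] every insertion in Algorithm \ref{a insertion} produces a state;
\item[(ii)] the algorithm terminates;
\item[(iii)] its output is a partial $k$-colouring in which every free vertex is coloured, colours strictly decrease along the arcs of $B$, and every path of $\QQ$ carries all the colours in $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
A free vertex $v$ has $1\le h(v^-)\le k$. For $uv\in B$ we have $h(v^-)\le h(u^+)=h(u^-)-1$. With Lemma \ref{l fit}, this shows that any output satisfies (iii).

For a state, let $\rho$ be the number of rigid nodes and $n_d$ the number of nodes of height less than $d$. Put
\[ \Phi=\Bigl(\rho,\ n_1,\ n_2,\ n_4,\ \dots,\ -\sum_x h(x)\Bigr), \]
where the subscripts run through the powers of two that are at most $m$. We prove (i) and (ii) by showing that each insertion produces a state with lexicographically larger $\Phi$.

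Let $e=uv$ be the chosen arc, and let $c$ be the colour of its ends. These ends are not on the same path of $\QQ$. Nor are they both free: by the maximality of $B$, either $e\in B$ or $v\tto u$ would hold, and in both cases the colours would differ. Hence $e$ is crossing, $c\in\Gamma$, and both $u$ and $v$ fit $c$. By \eqref{e straddle}, $e\notin F\cup G$. By \eqref{e fit},
\begin{equation}\label{e new}
f\prec e\ \Rightarrow\ \lev(f)\ge c,\qquad e\prec f\ \Rightarrow\ \lev(f)\le c-1
\end{equation}
for all $f\in F\cup G$. A cycle $e\prec f_1\prec\dots\prec f_t\prec e$ would give $\lev(f_1)<\lev(f_t)$, contrary to (a). So $F\cup G\cup\{e\}$ is admissible, and we may apply Corollary \ref{c excess} to it.

The link of $e$ has excess $1$. By Corollary \ref{c excess}(i), no good walk in $N_{F\cup G}$ starting at $v^-$ meets $Y$. In particular $X\cap Y=\emptyset$.

\smallskip
\emph{Raising.} In this case there is a tight walk $T$ in $N_F$ from $v^-$ to a bottom, and $T$ avoids $Y$.

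Suppose that $Y$ contained a rigid node. Then a good walk would lead from a top to $u^+$. Continuing it by the link of $e$ and by $T$ would give a walk of positive excess from a top to a bottom, contradicting Corollary \ref{c excess}(ii). So $Y$ contains no rigid node. In particular, all heights on $Y$ are at most $m$, and every source in $Y$ has height exactly $m$.

Let $W$ be any good walk in $N_{F\cup G}$ from a source to $u^+$. It lies in $Y$. Apply Corollary \ref{c excess}(ii) to $W$ followed by the link of $e$ and by $T$. This gives
\[ \ex(W)+1\le k-m, \]
so $m=k-1$ and $W$ is tight. Since all nodes are supported, every node of $Y$ and the link of every arc of $G_Y$ lies on such a walk.

Now add $1$ to the heights on $Y$. Heights remain at most $k$, and no tight edge of $N_\emptyset$ enters $Y$ from outside, so we obtain a height function. Put $F'=F\cup G_Y\cup\{e\}$. Each walk $W$ above now starts at height $k$. Followed by the link of $e$ and by $T$, it is a tight walk in $N_{F'}$ from a top to a bottom. Thus $v^-$ and all nodes of $Y$ are now rigid, and (b) holds.

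The levels of arcs in $F$ are unchanged, those of arcs in $G_Y$ have gone up by one, and $\lev(e)=c$. So (a) holds for $F'$: for pairs involving $e$ use \eqref{e new}, and for $f\prec g$ with $f\in F$ and $g\in G_Y$ use the strict inequality in the old state. The remaining pairs are immediate. Therefore we have a prestate, and normalization gives a state. The number $\rho$ has increased, because $u^+$ has become rigid.

\smallskip
\emph{Lowering.} In this case $v^-$ is not rigid, so $c\le m$ and $c$ is a power of two. Let $h'$ be obtained from $h$ by subtracting $1$ on $X$. The set $X$ contains no bottom and no rigid node, and no tight edge of $N_\emptyset$ leaves it. So $h'$ is a height function.

Let $G'$ consist of $e$ and the arcs of $G$ whose links do not end in $X$. The link of $e$ is now tight and $e$ has level $c-1$, while the other arcs of $F\cup G'$ keep their levels. By \eqref{e new}, the triple $(h',F,G')$ satisfies (a). It also satisfies (b).

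We claim that every node is supported in $(h',F,G')$. A walk supporting $u^+$ lies in $Y$ and is unaffected. It extends to every node of $X$ by the link of $e$ and tight edges of $N_\emptyset$. For a node outside $X$, take its old supporting walk. If this walk meets $X$, replace the part up to its last node in $X$ by a walk of the kind just constructed. The remaining edges end outside $X$, so they are still present and still good. This proves the claim.

If no arc is exhausted, then $(h',F,G')$ is a state. No entry of $\Phi$ has decreased, and the last entry has increased.

Suppose that some arc is exhausted. For each such arc there is a power of two $d$, with $2d\le m$, such that the start of its link has dropped from height $d$ to $d-1$, while the end has height $2d-1$. The link therefore has excess $d$. Take the least $d$ that occurs. By Corollary \ref{c excess}(iii), a good walk from a source to a node $y$ with $h'(y)<d$ has excess less than $d$. It cannot use the link of an exhausted arc.

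Discarding the exhausted arcs thus gives a prestate in which all nodes of height less than $d$ are still supported. Normalization does not change their heights. Compared with the state before the insertion, neither $\rho$ nor any $n_{d'}$ with $d'<d$ has decreased, and $n_d$ has increased. So $\Phi$ has increased.
\end{proof}

The proof also shows that, for fixed $k$, the number of insertions is polynomial in the order of $D$.

\subsection{}\label{ss consequences}
It remains to verify \eqref{e hyp} in the cases of interest.

\begin{proof}[Proof of Theorem \ref{t main}]
Let $D$ have $n$ vertices. Let $\QQ$ consist of the $r$ long paths of $\PP$, and let them cover $\ell$ vertices. The $k$-norm of $\PP$ is $kr+n-\ell$. Take at most $j$ disjoint paths covering $\lambda_j$ vertices, and add the other vertices as one-vertex paths. This partition has $k$-norm at most $kj+n-\lambda_j$. Hence
\begin{equation}\label{e optimal}
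\lambda_j\le\ell+k(j-r)\qquad\text{for all }j\ge0,
\end{equation}
and \eqref{e hyp} holds with $m=k$.

Choose $B$ to contain the arcs of the short paths of $\PP$. By Theorem \ref{t algorithm}, the vertices of each short path receive distinct colours, and each long path carries $|\Gamma|=\lfloor\log_2k\rfloor+1$ colours.

Now let $\PP$ be full. We may assume $k\ge2$. If equality held in \eqref{e optimal} for $j=r+1$, the partition constructed above would be $k$-optimal and would have $r+1$ long paths. So $\lambda_{r+1}\le\ell+k-1$, and \eqref{e hyp} holds with $m=k-1$. In this case $|\Gamma|=\lfloor\log_2(k-1)\rfloor+2=\lceil\log_2k\rceil+1$.
\end{proof}

Fullness was used only to exclude $\lambda_{r+1}=\lambda_r+k$. So we also have

\begin{corollary}
If $\lambda_{j+1}-\lambda_j\ne3$ for all $j\ge0$, then every $3$-optimal path partition of $D$ has an orthogonal partial $3$-colouring.
\end{corollary}

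\subsection{}
Let $\QQ$ be a family of $r\ge1$ disjoint paths covering $\lambda_r$ vertices. Aharoni, Hartman and Hoffman \cite{AHH} conjectured that the vertices of $D$ can be partitioned into stable sets so that each set $C$ meets $\min(|C|,r)$ paths of $\QQ$. By prefixing new vertices to the paths and applying \cite{BH1}, Lei, Shi and Yang obtain this when $\lambda_j\le\lambda_r+2(j-r)$ for all $j>r$ (see \cite[Lemmas 3.1 and 3.2]{LSY}). The same device, combined with Theorem \ref{t algorithm}, needs only the inequality for $j=r+1$.

\begin{corollary}\label{c ahh}
The conjecture of Aharoni, Hartman and Hoffman holds for $D$ and $r$ whenever $\lambda_{r+1}\le\lambda_r+2$.
\end{corollary}

\begin{proof}
If $\QQ$ covers $D$, use one-element sets. Otherwise $\lambda_{r-1}<\lambda_r$. Add $r$ new vertices, each with an arc to every old vertex, and prefix one of them to each path of $\QQ$. In the new digraph, $j$ disjoint paths cover at most $\lambda_j+\min(j,r)$ vertices. So the extended family satisfies \eqref{e hyp} with $k=m=2$.

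Theorem \ref{t algorithm} gives two disjoint stable sets that cover the free vertices and each meet every extended path. A stable set containing a new vertex contains no old vertex; discard any such set. The remaining sets, together with one-element sets for the other old vertices, form the required partition.
\end{proof}

\begin{remark}
For $k=3$ and $m=2$, the inequality $\lambda_{r+1}\le\ell+2$, as opposed to $\lambda_{r+1}\le\ell+3$, is needed only once. It shows that discarding exhausted arcs leaves the nodes of height $0$ supported. For a $3$-optimal partition that is not full, this step may fail. The exchange in Lemma \ref{l exchange} then gives a $3$-optimal partition with one more long path. We do not know how to transfer an orthogonal colouring from that partition back to the original one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} R. Aharoni and I. Ben-Arroyo Hartman, \emph{On Greene--Kleitman's theorem for general digraphs}, Discrete Math. \textbf{120} (1993), 13--24.

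\bibitem{AHH} R. Aharoni, I. Ben-Arroyo Hartman and A. J. Hoffman, \emph{Path partitions and packs of acyclic digraphs}, Pacific J. Math. \textbf{118} (1985), 249--259.

\bibitem{Be} C. Berge, \emph{$k$-optimal partitions of a directed graph}, European J. Combin. \textbf{3} (1982), 97--101.

\bibitem{BH1} E. Berger and I. Ben-Arroyo Hartman, \emph{Proof of Berge's strong path partition conjecture for $k=2$}, European J. Combin. \textbf{29} (2008), 179--192.

\bibitem{BH2} E. Berger and I. Ben-Arroyo Hartman, \emph{A unified approach to known and unknown cases of Berge's conjecture}, J. Graph Theory \textbf{71} (2012), 317--330.

\bibitem{Fr} A. Frank, \emph{On chain and antichain families of a partially ordered set}, J. Combin. Theory Ser. B \textbf{29} (1980), 176--184.

\bibitem{Ga} T. Gallai, \emph{On directed paths and circuits}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 115--118.

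\bibitem{GM} T. Gallai and A. N. Milgram, \emph{Verallgemeinerung eines graphentheoretischen Satzes von R\'edei}, Acta Sci. Math. (Szeged) \textbf{21} (1960), 181--186.

\bibitem{GK} C. Greene and D. J. Kleitman, \emph{The structure of Sperner $k$-families}, J. Combin. Theory Ser. A \textbf{20} (1976), 41--68.

\bibitem{He} D. Herskovics, \emph{Proof of Berge's path partition conjecture for $k\ge\lambda-3$}, Discrete Appl. Math. \textbf{209} (2016), 137--143.

\bibitem{LSY} H. Lei, Y. Shi and Z. Yang, \emph{Proof of Linial's conjectures on path partitions and colourings of digraphs}, arXiv:2612.28170 (2026).

\bibitem{L1} N. Linial, \emph{Covering digraphs by paths}, Discrete Math. \textbf{23} (1978), 257--272.

\bibitem{L2} N. Linial, \emph{Extending the Greene--Kleitman theorem to directed graphs}, J. Combin. Theory Ser. A \textbf{30} (1981), 331--334.

\bibitem{Ro} B. Roy, \emph{Nombre chromatique et plus longs chemins d'un graphe}, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle \textbf{1} (1967), 129--132.

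\end{thebibliography}

\end{document}
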